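\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{definition}{Definition}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\LL}{\mathbb L}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title{Affine Toda Solitons of Arbitrary Type:\\ Rational Dressing Transformations,\\ Vertex Operators and Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solitons of the affine Toda equations are created either by rational dressing transformations or by vertex operators. We prove that the two constructions give the same operator, central factor included. This holds for every affine Kac--Moody algebra, twisted or not, in every integrable highest weight module, and for poles of any order. The dressing element exists exactly where no fundamental tau function vanishes. We deduce a vertex operator formula for solitons on an arbitrary background. We also show that in all types a fixed power of each fundamental $N$--soliton tau function is an explicit finite determinant. For $A_n^{(1)}$ our results contain the normalization identity left open by Belich and Paunov.
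\end{abstract}

\section{Introduction}

An integrable equation with a zero curvature representation has two standard sources of solitons. One can act on the Lax connection by a gauge transformation which is rational in the spectral parameter and keeps the shape of the connection \cite{ZS,Mik}. These are the rational dressing transformations. One can also act on a highest weight vector by vertex operators, as the Kyoto school did for the KP hierarchy \cite{DJKM}.

For the affine Toda models the second method was developed by Olive, Turok and Underwood \cite{OTU}, and for twisted algebras by Kneipp and Olive \cite{KO}. It gives the tau functions in the form
\begin{subequations}
\begin{equation}
\frac{\tau_\Lambda(\Phi)}{\tau_\Lambda(\Phi_0)}=\langle\Lambda|e^{Q_1F^{\beta_1}(\mu_1)}\cdots e^{Q_NF^{\beta_N}(\mu_N)}|\Lambda\rangle .\label{1a}
\end{equation}
Here $\tau_\Lambda(\Phi)=e^{-2\Lambda(\Phi)}$, $\Phi_0$ is the vacuum, the $Q_i$ are exponentials in the light cone coordinates, and the $F^\beta(\mu)$ are eigenvectors of the principal Heisenberg subalgebra. The first method gives \cite{BB}
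\begin{equation}
\frac{\tau_\Lambda(\Phi)}{\tau_\Lambda(\Phi_0)}=\langle\Lambda|\hat g_-^{-1}\hat g_+|\Lambda\rangle ,\label{1b}
\end{equation}
\end{subequations}
where $\hat g_+$ and $\hat g_-$ are lifts to the affine group of the expansions of one rational loop at zero and at infinity.

Babelon and Bernard \cite{BB} identified the operators in (\ref{1a}) and (\ref{1b}) for the sine--Gordon model. Belich, Cuba and Paunov \cite{BP1,BCP,BP} treated $A_n^{(1)}$. Their theorem concerns modules of level one and simple poles with $|\mu_1|>\dots>|\mu_N|$. It gives the equivalence subject to a scalar identity, eq.~(3.24) of \cite{BP}, which is left unproved there. The calculation rests on a matrix solution of the linear problem and on the free field form of all the fundamental modules. Neither is available for a general algebra.

Products as in (\ref{1a}) were proposed in \cite{FMS} as the soliton group elements of a wide class of hierarchies. Rational dressing and Darboux transformations have been worked out in matrix form for classical series \cite{NW,NR,Zh}, and compared with Hirota's solutions in \cite{NR}. Determinant formulas are known in these cases (see also \cite{BH}). For the exceptional algebras, soliton coefficients were computed case by case in \cite{MM}. Cafasso and Wu \cite{CW} expressed Drinfeld--Sokolov tau functions through limits of block Toeplitz determinants. We know of no earlier proof of the operator identity, or of a finite determinant formula for the solitons, which covers all affine types.

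Our purpose is to supply both. The paper is organized as follows. In Sec.~2 we describe rational loops by their local data and solve the dressing problem in the loop group. Sec.~3 contains the main result, Theorem~1, which identifies $\hat g_-^{-1}\hat g_+$ with a product of vertex operators. There is no restriction on the algebra, the level, the order of the poles or the moduli $|\mu_i|$. We then obtain the factorization into monosoliton factors, the solitons on an arbitrary background (Theorem~2) and the identity of \cite{BP}. In Sec.~4 we prove the determinant formulas (Theorem~3). Sec.~5 collects some remarks.

\section{Rational loops and the dressing problem for an arbitrary affine algebra}

Let $\hat\G$ be an affine Kac--Moody algebra, taken without the derivation. Denote its Chevalley generators by $e_j,f_j$ and its simple roots and coroots by $\alpha_j,\alpha_j^\vee$, $j=0,\dots,\ell$. We use the principal realization \cite[Ch.~8, 14]{Kac}. There are a simple Lie algebra $\G$ and an automorphism $\sigma$ of $\G$, of order $h$, such that
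\begin{equation}
\begin{gathered}
\hat\G=\tilde\G\oplus\CC\hat c,\qquad \tilde\G=\bigoplus_{p\in\ZZ}\lambda^p\G_p,\\
[\lambda^pa,\lambda^qb]=\lambda^{p+q}[a,b]+\frac ph\,\delta_{p+q,0}\,(a,b)\,\hat c .
\end{gathered}\label{alg}
\end{equation}
Here $\G_p$ is the eigenspace of $\sigma$ with eigenvalue $\omega^p$, $\omega=e^{2\pi i/h}$, and we write $\pi_p$ for the projector on it. The form is normalized so that long roots of $\G$ have square length two. Then
\[
\tr(\ad a\,\ad b)=2h^\vee(a,b),\qquad \hat c=\sum_ja_j^\vee\alpha_j^\vee,\qquad h^\vee=\sum_ja_j^\vee .
\]
The generators $e_j$ and $f_j$ have grades $1$ and $-1$. The subalgebra $\G_0\oplus\CC\hat c$ of grade zero is abelian, with basis $\alpha_j^\vee$. The dual basis consists of the fundamental weights $\Lambda_j$, and $\rho=\sum_j\Lambda_j$.

For a field $\Phi(x^+,x^-)\in\G_0\oplus\CC\hat c$ consider the Lax connection
\begin{equation}
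A_\pm=\pm\partial_\pm\Phi+m\,e^{\pm\ad\Phi}\E_\pm,\qquad
\E_+=\sum_j\sqrt{a_j^\vee}\,e_j,\quad \E_-=\sum_j\sqrt{a_j^\vee}\,f_j .\label{lax}
\end{equation}
It is flat if and only if
\begin{equation}
2\partial_+\partial_-\Phi=m^2\sum_ja_j^\vee e^{2\alpha_j(\Phi)}\alpha_j^\vee .\label{toda}
\end{equation}
Modulo $\hat c$ these are the affine Toda equations. The central component is the additional field of the conformal affine Toda model. The vacuum is $\Phi_0=\frac12m^2x^+x^-\hat c$.

Fix $\mu_1,\dots,\mu_N\in\CC^*$ with distinct $h$-th powers, and local parameters $t_i=\log(\lambda/\mu_i)$. Let $G\subset SL(\G)$ be the adjoint group. By a root vector we mean a root vector of $\G$ with respect to some Cartan subalgebra.

\begin{definition}
A datum is a finite word $\kappa=\exp(\phi_1E_1)\cdots\exp(\phi_dE_d)$, where each $E_a$ is a root vector and each $\phi_a$ is a formal Laurent series in one of the $t_i$. It determines an element $k=(k_i)$ of $\prod_iG((t_i))$. A dressing element of $\kappa$ is a rational $G$--valued function $\gamma(\lambda)$, holomorphic on the Riemann sphere off the points $\omega^r\mu_i$, such that
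\begin{equation}
\gamma(\omega\lambda)=\sigma\gamma(\lambda)\sigma^{-1},\qquad\gamma(\infty)=1,\qquad\gamma k_i\in G[[t_i]] .\label{RH}
\end{equation}
\end{definition}

Root subgroups generate the simply connected group over the field $\CC((t))$ \cite{St}. Hence every equivariant rational loop in that group which is regular at $0$ and equal to $1$ at $\infty$ projects to the dressing element of some datum. Solitons will correspond to the data
\begin{equation}
\kappa=\exp(E_1/t_1)\cdots\exp(E_N/t_N).\label{sol}
\end{equation}
We denote by $\kappa(s)$ the datum obtained from $\kappa$ by replacing each $\phi_a$ with $s\phi_a$. The next statement is proved by the Liouville argument of \cite{ZS,Mik}.

\begin{proposition}
The set $S$ of those $s\in\CC$ for which $\kappa(s)$ has a dressing element contains $0$ and has finite complement. The dressing element $\gamma_s$ is unique. It is rational in $s$ and regular on $S$.
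\end{proposition}

\begin{proof}
Attach to $\omega^r\mu_i$ the loop $\sigma^rk_i\sigma^{-r}$, in the parameter $\log(\lambda/\omega^r\mu_i)$, and write $k$ for any of these $hN$ loops. The entries of $k^{\pm1}$ are polynomials in $s$, and have poles in the local parameter of order at most some $n_0$. Let $\mathcal Y$ be the space of rational $\G$--valued functions $y$, holomorphic off the $hN$ points, such that $k^{-1}y$ is regular at each of them. The poles of $y$ have order at most $n_0$, so $\mathcal Y$ is the kernel of a finite matrix which is polynomial in $s$. Since $\det k=1$, each point imposes $n_0\dim\G$ conditions. This is the number of coefficients of a polar part. Therefore $\dim\mathcal Y\ge\dim\G$.

The set $S'$ on which $y\mapsto y(\infty)$ is injective on $\mathcal Y$ is Zariski open and contains $0$. For $s\in S'$ there is a unique matrix $Y$ with columns in $\mathcal Y$ and $Y(\infty)=1$. By Cramer's rule it is regular on $S'$. Its determinant has no poles and so equals $1$. For $a,b\in\G$ the function $[Ya,Yb]-Y[a,b]$ lies in $\mathcal Y$ and vanishes at infinity, hence it is zero. Thus $Y$ takes values in ${\rm Aut}\,\G$, and by connectedness in $G$. Uniqueness gives $\sigma^{-1}Y(\omega\lambda)\sigma=Y(\lambda)$. So $Y^{-1}$ is a dressing element.

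Conversely, let $\gamma$ be a dressing element and $y\in\mathcal Y$. Then $\gamma y$ has no poles, so $y=\gamma^{-1}y(\infty)$. Hence $s\in S'$ and $\gamma=Y^{-1}$.
\end{proof}

We write the expansions of $\gamma$ at $\lambda=0$ and at $\lambda=\infty$ as
\begin{equation}
\gamma_+=\gamma(0)\,e^{\ad Z_+},\qquad\gamma_-=e^{\ad Z_-},\label{Z}
\end{equation}
where $Z_+$ and $Z_-$ are series of elements of $\tilde\G$ of positive and of negative grade respectively.

\section{Vertex operator representation of the dressing elements}

Let $M$ be a graded highest weight module of $\hat\G$ of level $c\in\CC$, and let $\overline M$ be the product of its graded components. By an operator we mean a linear map $M\to\overline M$. To $a\in\G$ we associate the current
\begin{equation}
J_a(z)=h\sum_{p\in\ZZ}z^{-p}\,\lambda^p\pi_pa .
\end{equation}
Products of currents are conveniently handled by the Ward identities of conformal field theory. Put
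\[
\K=\bigoplus_i\G((t_i)),\qquad\K_+=\bigoplus_i\G[[t_i]],\qquad\K_-=\bigoplus_it_i^{-1}\G[t_i^{-1}] .
\]
Let $\hat\K=\K\oplus\CC\hat c$ be the central extension with cocycle $\sum_i\Res_{t_i=0}(dX,Y)$. Let $\VV$ be the $\hat\K$--module of level $c$ induced from a vector $\vac$ with $\K_+\vac=0$.

Denote by $\A$ the Lie algebra of rational $\G$--valued functions with $X(\omega\lambda)=\sigma X(\lambda)$ and with poles only at $0$, $\infty$ and the $\omega^r\mu_i$. We write $X_+$ and $X_-$ for the expansions at $0$ and $\infty$. They act on $M$ and on $\overline M$ respectively. Expansion at the $\mu_i$ embeds $\A$ in $\K$. Let $\R\subset\A$ consist of the functions which are regular at $0$ and vanish at $\infty$. Then
\begin{equation}
\A=\R\oplus\tilde\G,\qquad\K=\R\oplus\K_+ ,\label{split}
\end{equation}
and by the residue theorem the cocycle vanishes on $\R$. The elements of $\R$ are built from the kernel
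\begin{equation}
r(w)=\frac h{w^h-1}\sum_{p=0}^{h-1}w^p\pi_p,\qquad
r(e^t)=\frac1t+q_0+O(t),\qquad q_0=\sum_{p=0}^{h-1}\Big(p-\frac h2\Big)\pi_p .\label{r}
\end{equation}

The following proposition is a case of the propagation of vacua \cite{TUY}, whose equivariant forms are studied in \cite{VY,HK}. We give the proof, since all normalizations matter here.

\begin{proposition}
(i) There is a unique linear map $\OO:\VV\to{\rm Hom}(M,\overline M)$ with
\begin{equation}
\OO(\vac)=1,\qquad\OO(X\xi)=X_-\OO(\xi)-\OO(\xi)X_+,\quad X\in\A .\label{ward}
\end{equation}
(ii) The matrix elements of $J_a(z)\OO(\xi)$ converge for large $|z|$ to rational functions of $z$. At $z=\mu_ie^v$ these have the Laurent expansion
\begin{equation}
J_a(\mu_ie^v)\,\OO(\xi)=\sum_{n\in\ZZ}v^{-n-1}\,\OO(at_i^n\,\xi).\label{ope}
\end{equation}
(iii) If $M$ is integrable, $\OO$ induces an injective map on the irreducible quotient $\LL$ of $\VV$.
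\end{proposition}

\begin{proof}
(i) By (\ref{alg}), the formula $X\cdot O=X_-O-OX_+$ is a projective action of $\A$ on operators, with cocycle
\[
-\frac ch(\Res_0+\Res_\infty)(dX,Y)=c\sum_i\Res_{\mu_i}(dX,Y).
\]
This is also the cocycle of the action of $\A$ on $\VV$. By (\ref{split}) and the Poincar\'e--Birkhoff--Witt theorem, $\VV$ is the module of this extension of $\A$ induced from the trivial $\tilde\G$--module. The identity operator is annihilated by $\tilde\G$, and (i) follows.

(ii) Put $X^z(\lambda)=r(\lambda/z)a$. Its expansions are $X^z_-=J^{<}$ and $X^z_+=-J^{\ge}$, where $J^<$ and $J^\ge$ are the parts of $J_a(z)$ with $p<0$ and $p\ge0$. For $z^h\ne\mu_i^h$ let $X^z$ act on $\VV$ by its Taylor series at the $\mu_i$, and set
\[
I(z)=X^z_-\OO(\xi)-\OO(\xi)X^z_+-\OO(X^z\xi).
\]
The matrix elements of $I(z)$ are rational in $z$. For $|z|>\max|\mu_i|$ the series $X^z_+$ converges near the $\mu_i$, and (\ref{ward}) applied termwise gives $\OO(X^z\xi)=-[J^\ge,\OO(\xi)]$. Hence $I(z)=J_a(z)\OO(\xi)$ in this region.

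Now let $z=\mu_ie^v$. At fixed $\lambda$ we have $X^z=\sum_{n\ge0}v^nX_n$ with $X_n\in\R$. By (\ref{ward}) the first two terms of $I(z)$ give $\sum v^n\OO(X_n\xi)$. In the third term the same function is expanded first in the local parameters and then in $v$. The two orders of expansion differ only on the singular term $a/(t_i-v)$, and the difference is $\sum_{n\in\ZZ}v^{-n-1}at_i^n$. This proves (\ref{ope}).

(iii) The automorphism $\sigma$ preserves a Borel subalgebra of $\G$ and a Cartan subalgebra in it. So the highest and lowest root vectors $E_{\pm\theta}$ lie in $\G_{\pm p}$ for some $p$. The real root vectors $\lambda^{\pm p+nh}E_{\pm\theta}$ generate an algebra $A_1^{(1)}$, under which $M$ is a direct sum of integrable highest weight modules of level $c$. On such modules the $(c+1)$-th power of the root current vanishes \cite{LP}. Thus $J_{E_\theta}(z)^{c+1}=0$, and by (\ref{ope}) the kernel of $\OO$ contains the vectors $(E_\theta/t_i)^{c+1}\vac$. The quotient of $\VV$ by the submodule which they generate is $\LL$ \cite[Cor.~10.4]{Kac}. The kernel is stable under $\A$, hence under $\hat\K$, because $\A$ realizes any finite jets at the $\mu_i$. It does not contain $\vac$, so it equals this submodule.
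\end{proof}

Let $M$ be integrable. For a root vector $E$, the element $\phi E$ acts locally nilpotently on $\LL$. A datum therefore defines a nonzero vector $\kappa\vac\in\LL$, and $\kappa(s)\vac$ is polynomial in $s$. We put
\begin{equation}
V(\kappa)=\OO(\kappa\vac),\qquad\tau_j(\kappa)=\langle\Lambda_j|V(\kappa)|\Lambda_j\rangle .
\end{equation}
By (\ref{ope}), $V(\kappa)$ is a polynomial in normal ordered products of currents and their derivatives at the $\mu_i$. For the data (\ref{sol}) no singular terms occur, because the $E_it_i^n$ commute with each other. Hence
\begin{equation}
V(\kappa)=e^{J_{E_1}(\mu_1)}\cdots e^{J_{E_N}(\mu_N)},\label{Vsol}
\end{equation}
the product being defined, as usual, by analytic continuation.

The action of $\K_+$ on $\LL$ integrates to the group $\prod_iG[[t_i]]$. Every element $b$ of this group is a word in root exponentials with regular coefficients. So $b\kappa$ is again a datum, and the vector $b\kappa\vac$ does not depend on the chosen word. We can now state the main result.

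\begin{theorem}
Let $\hat\G$ be any affine algebra and $\kappa$ any datum.

(i) $\kappa$ has a dressing element $\gamma$ if and only if $\tau_j(\kappa)\neq0$ for all $j=0,\dots,\ell$.

(ii) In this case put
\begin{equation}
\Psi=\sum_j\log\tau_j(\kappa)\,\alpha_j^\vee,\qquad\hat\gamma_+=e^{\Psi}e^{Z_+},\qquad\hat\gamma_-=e^{Z_-}.
\end{equation}
Then $\gamma(0)=e^{\ad\Psi}$, and in every integrable highest weight module
\begin{equation}
V(\kappa)=\hat\gamma_-^{-1}\hat\gamma_+ .\label{main}
\end{equation}
More generally, let $\eta$ be a vector of the module $\LL$ attached to additional points, and let $\gamma$ act on it by its Taylor series there. Then
\begin{equation}
\OO(\kappa\vac\otimes\eta)=\hat\gamma_-^{-1}\,\OO(\gamma\eta)\,\hat\gamma_+ .\label{main2}
\end{equation}

(iii) In an arbitrary highest weight module, of any complex level, the matrix elements of the power series $V(\kappa(s))$ converge near $s=0$, and (\ref{main}) holds there.
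\end{theorem}

\begin{proof}
{\it Step 1: formal $s$.} Since $\hat\K=\R\oplus\CC\hat c\oplus\K_+$, we can solve order by order the equation
\begin{equation}
\kappa(s)=e^{-X}e^{\nu\hat c}e^{B},\qquad X\in s\R[[s]],\quad\nu\in s\CC[[s]],\quad B\in s\K_+[[s]],\label{formal}
\end{equation}
in the group $\exp(s\hat\K[[s]])$. The solution does not depend on $M$. It gives
\[
\kappa(s)\vac\otimes\eta=e^{\nu c}\,e^{-X}\big(\vac\otimes e^X\eta\big),
\]
where the outer factor $e^{-X}$ acts at all the points. By uniqueness in Proposition~2, $\OO(\vac\otimes\eta)=\OO(\eta)$. The Ward identity then yields
\begin{equation}
\OO(\kappa(s)\vac\otimes\eta)=e^{-X_-}\,\OO(e^X\eta)\,e^{\nu\hat c}e^{X_+}.\label{f2}
\end{equation}
At $\mu_i$ we have $e^{\ad X}\gamma_s^{-1}=e^{\ad B}(\gamma_sk_i)^{-1}$, which is regular. So the coefficients of $e^{\ad X}\gamma_s^{-1}$ in $s$ are rational functions of $\lambda$ without poles. Evaluating at infinity, we see that $e^{\ad X}$ is the Taylor series of $\gamma_s$. Therefore $e^{X_-}=e^{Z_-}$ and $e^{X_+}=e^{X(0)}e^{Z_+}$, where $X(0)\in\G_0$ is the value at $\lambda=0$. Take $\eta=\vac$ and the highest weight matrix elements of (\ref{f2}) in the fundamental modules. This gives
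\begin{equation}
\Psi=X(0)+\nu\hat c .\label{Psi}
\end{equation}
All the formulas in (ii) thus hold as power series in $s$, in any highest weight module. The matrix elements of $\hat\gamma_-^{-1}\hat\gamma_+$ are holomorphic near $s=0$, so (iii) follows.

{\it Step 2: generic $s$.} Write $\tau_j(s)$ for the polynomial $\tau_j(\kappa(s))$; it equals $1$ at $s=0$. In an integrable module $e^\Psi$ multiplies a vector of weight $\varpi$ by $\prod_j\tau_j(s)^{\varpi(\alpha_j^\vee)}$, with integer exponents. The same is true of $e^{\ad\Psi}$ on $\G$. By Proposition~1 the formulas in (ii) are therefore identities between rational functions of $s$. They hold at every $s\in S$ where no $\tau_j(s)$ vanishes. It remains to prove (i).

{\it Step 3: necessity.} Suppose $1\in S$, and let $o_j\geq 0$ be the order of vanishing of $\tau_j(s)$ at $s=1$. The eigenvalues $\prod_j\tau_j(s)^{\alpha_i(\alpha_j^\vee)}$ of $\gamma_s(0)$ are finite and nonzero at $s=1$. So $\sum_jo_j\alpha_j^\vee$ is annihilated by all the $\alpha_i$, and equals $o\hat c$ with $o\ge0$. If $o>0$, then $e^{\Psi}\to0$ as $s\to1$ in any integrable module of positive level, while $Z_\pm$ stay regular. This gives $V(\kappa)=0$, contrary to Proposition~2(iii). Hence all the $o_j$ are zero.

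{\it Step 4: sufficiency.} Suppose that all $\tau_j(1)\ne0$. In the irreducible module of highest weight $\rho$ we have, for generic $s$,
\[
e^{-Z_-}|\rho\rangle=\Big(\prod_j\tau_j(s)\Big)^{-1}V(\kappa(s))|\rho\rangle ,
\]
and the right hand side is regular at $s=1$. The map $x\mapsto x|\rho\rangle$ is injective on elements of negative grade. Indeed, for $x,y$ in the root spaces of $-\alpha$ and $\alpha>0$ one has $yx|\rho\rangle=(y|x)(\rho|\alpha)|\rho\rangle$ in terms of the invariant form, and $(\rho|\alpha)>0$. By induction on the grade, every component of $Z_-$ is regular at $s=1$.

Now $\prod_i(\lambda^h-\mu_i^h)^{n_0}\gamma_s$ is a polynomial in $\lambda$ of fixed degree. Its coefficients are finite linear combinations of those of $e^{\ad Z_-}$. So $\gamma_s$ has a limit as $s\to1$. The conditions (\ref{RH}) are closed, and $G$ is closed in ${\rm End}\,\G$. The limit is therefore a dressing element of $\kappa$.
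\end{proof}

Formula (\ref{main2}) contains the factorization into monosoliton factors, found for $A_n^{(1)}$ in \cite{BP1}. It also fixes the central part of each factor.

\begin{proposition}
(i) Let $\kappa=\kappa_1\cdots\kappa_N$, where $\kappa_i$ involves only $t_i$ and the points are numbered in any order. Suppose that each $\kappa_1\cdots\kappa_i$ has a dressing element $\gamma^{(i)}$, and put $\gamma^{(0)}=1$. Then the one point datum $\kappa_i'=\gamma^{(i-1)}\kappa_i$ has a dressing element $\gamma[i]$, and
\begin{equation}
\hat\gamma_\pm=\hat\gamma_\pm[N]\cdots\hat\gamma_\pm[1],\qquad
\hat\gamma_-[i]^{-1}\hat\gamma_+[i]=V(\kappa_i'),\qquad\tau_j(\kappa)=\prod_i\tau_j(\kappa_i').\label{fact}
\end{equation}
(ii) Let $E$ be a long root vector and $b=b_0(1+t\ad B_1+\dots)\in G[[t]]$. Then in $\LL$
\begin{equation}
b\,e^{E/t}\vac=u^c\,e^{b_0E/(ut)}\vac,\qquad u=1+(B_1,E),\label{mono}
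\end{equation}
where the right hand side is a polynomial in $u$.
\end{proposition}

\begin{proof}
(i) Put $\gamma[i]=\gamma^{(i)}(\gamma^{(i-1)})^{-1}$. For $l<i$ it equals $(\gamma^{(i)}k_l)(\gamma^{(i-1)}k_l)^{-1}$ and is regular at $\mu_l$. At $\mu_i$ it satisfies (\ref{RH}) for $\kappa_i'$. The highest weight matrix element of (\ref{main2}), for the datum $\kappa_1\cdots\kappa_{i-1}$ and $\eta=\kappa_i\vac$, gives
\[
\tau_j(\kappa_1\cdots\kappa_i)=\tau_j(\kappa_i')\,\tau_j(\kappa_1\cdots\kappa_{i-1}).
\]
So the factors $e^\Psi$ multiply together with the loops, and (\ref{fact}) follows.

(ii) Since $(E/t)^{c+1}\vac=0$, the vector $\xi(u)=u^ce^{E/(ut)}\vac$ is polynomial in $u$. Commute $at^n$ through the exponential, using $(\ad E)^2a=-2(a,E)E$. One finds $at\,\xi=(a,E)\,\partial_u\xi$, and $at^n\xi=0$ for $n\ge2$. Now write $b=b_0e^{t\ad B_1}b'$ with $b'=1+O(t^2)$, and apply it to $\xi(1)$.
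\end{proof}

We return to the field equations. Let $\Phi^0$ be any smooth solution of (\ref{toda}) on a simply connected domain, with Lax connection $A^0_\pm$. Let $T(x,\lambda)\in G$ solve $(\partial_\pm+\ad A_\pm^0)T=0$ and equal $1$ at a base point. It is holomorphic in $\lambda\in\CC^*$, so $\kappa(x)=T(x)\kappa$ is a datum for each $x$.

\begin{theorem}
On the open set where no $\tau_j(\kappa(x))$ vanishes, and for any local choice of the logarithms, the field
\begin{equation}
\Phi=\Phi^0-\tfrac12\Psi,\qquad\text{that is,}\qquad
\frac{\tau_{\Lambda_j}(\Phi)}{\tau_{\Lambda_j}(\Phi^0)}=\tau_j(\kappa(x)),
\end{equation}
solves (\ref{toda}), including its central component. Both elements $\hat g_\pm=e^{-\Psi/2}\hat\gamma_\pm$ transform $A^0_\pm$ into the Lax connection of $\Phi$, and $\hat g_-^{-1}\hat g_+=V(\kappa(x))$.
\end{theorem}

\begin{proof}
The last assertion is (\ref{main}). The elements $\hat g_\pm$ are smooth in $x$ by Cramer's rule, as in Proposition~1. The vector $\xi=\kappa(x)\vac$ obeys $\partial_\pm\xi=-A_\pm^0\xi$, where $A^0_\pm$ is taken modulo $\hat c$ and viewed in $\tilde\G\subset\A$. By (\ref{ward}), $\partial_\pm V+[A_\pm^0,V]=0$. Substituting $V=\hat g_-^{-1}\hat g_+$ we get, for $\epsilon=\pm$,
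\begin{equation}
\hat g_-A^0_\epsilon\hat g_-^{-1}-\partial_\epsilon\hat g_-\,\hat g_-^{-1}
=\hat g_+A^0_\epsilon\hat g_+^{-1}-\partial_\epsilon\hat g_+\,\hat g_+^{-1}.
\end{equation}
The integrable highest weight modules together are faithful, so this holds in $\hat\G$ grade by grade.

For $\epsilon=+$ the left side has grades $\le1$, with top term $me^{\ad\Phi}\E_+$. The right side has grades $\ge0$, with bottom term $\partial_+\Phi$. For $\epsilon=-$ the left side has grades $\le0$, with top term $-\partial_-\Phi$. The right side has grades $\ge-1$, with bottom term $me^{-\ad\Phi}\E_-$. The transformed connection is thus (\ref{lax}). It is flat because $A^0_\pm$ is.
\end{proof}

For the data (\ref{sol}) with long root vectors, (\ref{Vsol}) and (\ref{mono}) give the $N$--soliton formula on an arbitrary background:
\begin{equation}
\begin{gathered}
\frac{\tau_\Lambda(\Phi)}{\tau_\Lambda(\Phi^0)}=\langle\Lambda|\prod_{i=1}^Nu_i^{\,c}\exp\big(u_i^{-1}J_{E_i(x)}(\mu_i)\big)|\Lambda\rangle,\\
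E_i(x)=T(x,\mu_i)E_i,\qquad u_i=1+(B_i,E_i),\qquad\ad B_i=T^{-1}\lambda\partial_\lambda T\big|_{\lambda=\mu_i}.
\end{gathered}\label{crum}
\end{equation}

Let now $\Phi^0=\Phi_0$, with base point $x=0$. Write $\E_\pm=\lambda^{\pm1}\varepsilon_\pm$. The centralizer of $\varepsilon_+$ is a Cartan subalgebra of $\G$ which contains $\varepsilon_-$ \cite[Ch.~14]{Kac}. Let $F^\beta$ be its root vectors, long or short, and put $F^\beta(\mu)=J_{F^\beta}(\mu)/h$. Take $E_i=Q_iF^{\beta_i}/h$. The matrix $T$ multiplies $F^\beta$ by a scalar function of $\lambda$, and the regular part of the exponent in $T\exp(E_i/t_i)T^{-1}$ annihilates $\vac$. So the effect of $T$ is the substitution
\begin{equation}
Q_i\ \to\ Q_i\exp\big(-m\,\beta_i(\varepsilon_+)\mu_ix^+-m\,\beta_i(\varepsilon_-)x^-/\mu_i\big).\label{evol}
\end{equation}
By Theorem~2, {\it the operators in (\ref{1a}) and (\ref{1b}) coincide for every affine algebra and every integrable highest weight.}

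Finally we specialize to $A_n^{(1)}$, where $h=n+1$, and use the notation of \cite{BP}. The soliton loop of that paper, eq.~(2.13a), is the equivariant $SL(n+1)$--valued function $g=e^{\bar\Phi}\Gamma\Omega^{-1}$, with $g(\infty)=e^{\bar\Phi}$ and $g(0)=e^{-\bar\Phi}$. Here $\bar\Phi$ is the traceless diagonal Toda field, $\Omega_{kl}=\omega^{(k-1)(l-1)}$, and
\[
\Gamma_{kl}=\Omega_{kl}\prod_a\frac{\omega^{l-1}\lambda+\epsilon_{ka}}{\omega^{l-1}\lambda-\mu_a},\qquad
\prod_a\frac{\epsilon_{ka}+\omega^{r_i}\mu_i}{\epsilon_{ka}+\mu_i}=c_i\,\omega^{r_i(1-k)}\frac{e(\omega^{r_i}\mu_i)}{e(\mu_i)},
\]
with $e(\lambda)=\exp m(\lambda x^++x^-/\lambda)$. Only the first column of $\Gamma$ is singular at $\mu_i$. By the second relation its residue in $t_i$ is $-X_i$ times column $r_i+1$, where
\[
X_i=(1-\omega^{r_i})\,\frac{e(\mu_i)}{c_i\,e(\omega^{r_i}\mu_i)}\prod_{a\ne i}\frac{\omega^{r_i}\mu_i-\mu_a}{\mu_i-\mu_a}.
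\]
Thus ${\rm Ad}(\Gamma\Omega^{-1})$ is the dressing element of (\ref{sol}) with $E_i=X_iF^{r_i}$, $F^r=\Omega|r+1\rangle\langle1|\Omega^{-1}$. The $X_i$ evolve according to (\ref{evol}). With matching branches of the logarithms, Theorem~2 gives a solution $\Phi=\bar\Phi+\zeta\hat c/(2n+2)$, and
\[
\Psi=-2\bar\Phi+\frac{\zeta_0-\zeta}{n+1}\,\hat c,\qquad\zeta_0=(n+1)m^2x^+x^- .
\]
In this type $\rho$ vanishes on $\G_0$, so $e^{\zeta_0-\zeta}=e^{\rho(\Psi)}=\prod_j\tau_j$. The lifts $g_\pm=e^{\mp\bar\Phi}e^{Z_\pm}$ used in \cite{BP} carry no central term. In a module of level one (\ref{main}) therefore reads
\begin{equation}
g_-^{-1}g_+=\exp\Big(\frac{\zeta-\zeta_0}{n+1}\Big)\prod_{i=1}^N\big(1+(n+1)X_iF^{r_i}(\mu_i)\big).
\end{equation}
The scalar in front is the one denoted $\prod_iY_i$ in \cite{BP}, once the constant $n+1$ is absorbed in $X_i$. This proves the identity (3.24) of that paper.

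\section{Determinant representation for the soliton tau functions}

In general the fundamental modules have level greater than one, and Wick's theorem does not apply directly to (\ref{1a}). Theorem~1 lets us compute in the adjoint representation of $\G$ instead. We call a datum {\it polar} if all the $\phi_aE_a$ lie in $\K_-$. The soliton data (\ref{sol}) are polar.

Let $I$ be a proper subset of $\{0,\dots,\ell\}$. Denote by $\Delta_I^+$ the finite set of positive roots spanned by the $\alpha_i$ with $i\in I$, and by $2\rho_I$ their sum. Let $\N_I\subset\tilde\G$ be the span of the root spaces of $-\alpha$, $\alpha\in\Delta_I^+$. Such a root space is $\lambda^{-{\rm ht}\,\alpha}$ times a line in $\G$, which is a joint eigenspace of $\sigma$ and $\G_0$. Let $\Pi_\alpha$ be the spectral projector on this line. We modify the kernel (\ref{r}) to
\begin{equation}
r_I(w)=r(w)-h\sum_{\alpha\in\Delta_I^+}w^{-{\rm ht}\,\alpha}\,\Pi_\alpha ,
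\end{equation}
and define $\iota_I:\K_-\to\A$ by
\begin{equation}
(\iota_Iy)(\lambda)=\sum_i\Res_{v=0}\,r_I(\lambda e^{-v}/\mu_i)\,y_i(v)\,dv .
\end{equation}

Let $P$ be the projector of $\K$ on $\K_-$ along $\K_+$. Then $P\iota_I=1$, and $\iota=\iota_\emptyset$ is the inverse of $P:\R\to\K_-$. Moreover
\begin{equation}
\iota_Iy=\iota y-P_I(\iota y)_- ,\label{iotaI}
\end{equation}
where $P_I$ projects on $\N_I$ along the other root spaces. For a polar datum $k$ preserves $\K_-$, and $Pk^{-1}\K_+$ has finite dimension. The determinant
\begin{equation}
D_I(\kappa)=\det\nolimits_{\K_-}\big(kPk^{-1}\iota_I\big)=\det\nolimits_{\K_-}\big(1+kPk^{-1}(\iota_I-1)\big)\label{D}
\end{equation}
is therefore that of a finite matrix.

\begin{theorem}
For every affine algebra and every polar datum
\begin{equation}
D_I(\kappa)=\prod_j\tau_j(\kappa)^{(2\rho-2\rho_I)(\alpha_j^\vee)}.\label{det}
\end{equation}
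In particular, if $I_j$ is the complement of $\{j\}$, then
\begin{equation}
\tau_j^{\,2h^\vee/a_j^\vee}=D_{I_j},\qquad\Big(\prod_j\tau_j\Big)^2=D_\emptyset .\label{det2}
\end{equation}
\end{theorem}

\begin{proof}
For $\kappa(s)$ both sides of (\ref{det}) are polynomials in $s$. We may thus work with power series and use (\ref{formal}) and (\ref{Psi}). The claim becomes $\log D_I=(2\rho-2\rho_I)(\Psi)$.

{\it Step 1: the central term.} We realize the cocycle as a trace, in the manner of \cite{Ta,SW}. For $Y\in\K$ let $Y^\flat$ be the operator $P\ad Y$ on $\K_-$. The difference
\[
[Y^\flat,Z^\flat]-[Y,Z]^\flat=P\ad Z\,(1-P)\ad Y-P\ad Y\,(1-P)\ad Z
\]
has finite rank. Its trace is bilinear and involves finitely many coefficients of $Y$ and $Z$. For $Y=at_i^n$ and $Z=bt_i^{n'}$ the trace vanishes unless $n+n'=0$, and then it equals $n\tr(\ad a\,\ad b)=2h^\vee n(a,b)$. Hence, modulo traceless operators of finite rank, $Y\mapsto Y^\flat$ is a representation of $\hat\K$ in which $\hat c$ is an operator of finite rank and trace $2h^\vee$.

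Since $k^{-1}=e^{-\ad B}e^{\ad X}$, we have
\[
kPk^{-1}\iota=\Big(\prod_ae^{s(\phi_aE_a)^\flat}\Big)\,e^{-B^\flat}\,e^{P\ad X\,\iota},\qquad
P\ad X\,\iota=X^\flat+P\ad X\,(\iota-1).
\]
The last term has finite rank at each order in $s$. By (\ref{formal}), $\kappa(s)e^{-B}e^X=e^{\nu\hat c}$. The Campbell--Hausdorff formula therefore gives
\begin{equation}
\log D_\emptyset=2h^\vee\nu+\chi,\qquad\chi=\tr\big(P\ad X\,(\iota-1)\big).\label{logD}
\end{equation}

{\it Step 2: the trace $\chi$.} If $\varphi(t,v)$ is regular in $v$, the operator $y\mapsto P\Res_v\varphi(t,v)y(v)\,dv$ has trace $\Res_t\tr\varphi(t,t)\,dt$, as one checks on monomials. The diagonal blocks of $\iota-1$ have kernel $r(e^{t-v})-1/(t-v)$, whose value at $t=v$ is $q_0$. Thus
\[
\chi=\sum_i\Res_{\mu_i}\tr\big(\ad X(\lambda)\,q_0\big)\frac{d\lambda}\lambda .
\]
This differential is invariant under $\lambda\to\omega\lambda$ and regular at infinity. By the residue theorem
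\[
\chi=\vartheta(X(0)),\qquad\vartheta(H)=\sum_{p=0}^{h-1}\Big(\frac12-\frac ph\Big)\tr\big(\ad H|_{\G_p}\big),\quad H\in\G_0 .
\]

We show that $\vartheta=2\rho$ on $\G_0$. Fix $j$ and write $e_j=\lambda E$, $f_j=\lambda^{-1}F$, $H=[E,F]$. Then $\alpha_j^\vee=H+(E,F)\hat c/h$. Put $w_p=\tr(\ad F\,\ad E|_{\G_p})$, so that $\tr(\ad H|_{\G_p})=w_{p-1}-w_p$. On the abelian algebra $\G_0$ the map $\ad F\,\ad E$ is $H'\mapsto\alpha_j(H')H$. Hence $w_{h-1}=w_0=2$. Summation by parts gives
\[
\vartheta(H)=\frac{w_0+w_{h-1}}2-\frac1h\sum_{p=0}^{h-1}w_p=2-\frac{2h^\vee}h(E,F)=2\rho(H).
\]
These elements $H$ span $\G_0$. As $\rho(\hat c)=h^\vee$, formulas (\ref{logD}) and (\ref{Psi}) yield $\log D_\emptyset=2\rho(\Psi)$.

{\it Step 3: general $I$.} Put $\gamma=e^{\ad X}$. Identify $\K_-$ with $\R$ by $\iota$, and let $P_\R=\iota P$ be the projector of $\A$ on $\R$ along $\tilde\G$. By (\ref{iotaI}), $D_I/D_\emptyset$ is the determinant of $y\mapsto y-\gamma^{-1}P_\R\gamma P_Iy_-$ on $\R$. By the identity $\det(1-UW)=\det(1-WU)$, it is also the determinant of
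\begin{equation}
z\mapsto z-P_I(\gamma^{-1}P_\R\gamma z)_-,\qquad z\in\N_I .\label{small}
\end{equation}
The function $\gamma z$ vanishes at infinity, so $P_\R$ removes from it only its polar part at $0$. This polar part is $P_I\gamma_+z$, because $\N_I$ and the elements of nonnegative grade span a subalgebra. So (\ref{small}) is the map $P_I\gamma_-^{-1}P_I\gamma_+$. On $\N_I$ the factor $P_I\gamma_-^{-1}$ is unipotent. The factor $P_I\gamma_+$ is triangular, with diagonal entries $e^{-\alpha(\Psi)}$, $\alpha\in\Delta_I^+$. Therefore $D_I/D_\emptyset=e^{-2\rho_I(\Psi)}$, which proves (\ref{det}).

For $I=I_j$ the weight $2\rho-2\rho_I$ vanishes on $\alpha_i^\vee$, $i\ne j$, and has level $2h^\vee$. It equals $(2h^\vee/a_j^\vee)\Lambda_j$, and (\ref{det2}) follows.
\end{proof}

Let us write out (\ref{D}) for the soliton data (\ref{sol}). Put
\[
L_i=\ad E_i,\qquad q_{il}(t)=r_I(\mu_ie^t/\mu_l)-\delta_{il}/t .
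\]
The operator $\iota_I-1$ sends $yt_l^{-b-1}$ to the series $(-1)^bq_{il}^{(b)}(t_i)\,y/b!$ at $\mu_i$. Expanding the exponentials $e^{\pm L_i/t_i}$ one finds
\begin{equation}
kPk^{-1}(yt_i^n)=\sum_{a\ge0}\frac{(-1)^{n+1}}{(a+n+1)\,a!\,n!}\,L_i^{a+n+1}y\;t_i^{-a-1},\qquad n\ge0 .\label{K}
\end{equation}
Since $L_i^4=0$, these formulas give a finite matrix in all cases. Except for the short roots of $G_2$ one even has $L_i^3=0$. The vectors (\ref{K}) are then of the form $y'/t_i+L_iy'/(2t_i^2)$, and the determinant reduces to an $N\times N$ block matrix:
\begin{equation}
D_I=\det\Big(\delta_{il}-L_iq_{il}+\tfrac12L_i^2q_{il}'+\tfrac12L_iq_{il}'L_l-\tfrac14L_i^2q_{il}''L_l\Big)_{i,l=1}^N .\label{explicit}
\end{equation}
Here $q_{il}$ and its derivatives are taken at $t=0$. The determinant may be restricted to $\bigoplus_i{\rm Im}\,L_i$, which has dimension $(2h^\vee-2)N$ for long roots.

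With $E_i=Q_iF^{\beta_i}/h$ and the evolution (\ref{evol}), we obtain all the fundamental $N$--soliton tau functions. The root in (\ref{det2}) is unambiguous, since $\tau_j$ is a polynomial in the $Q_i$ with constant term $1$. For $E_8^{(1)}$, for instance, each $\tau_j^{60/a_j^\vee}$ is a determinant of size $58N$.

As a check, take $A_1^{(1)}$, $N=1$ and $E=Q(H+e-f)$ in the standard basis of $sl(2)$. The tau functions are $1\pm Q$. For $I=\emptyset$ one has $q=-\pi_0$, $q'=\frac12\pi_0-\frac16$ and $q''=0$. The matrix in (\ref{explicit}) sends $e+f$ to $(1-Q^2)(e+f)$, and $E$ to $(1-Q^2)E-2Q^2(e+f)$. Its determinant is $(1-Q^2)^2$, in agreement with (\ref{det2}).

\section{Conclusions and remarks}

We have shown that rational dressing transformations and products of vertex operators are the same operators in all affine Toda models. In \cite{BP} the obstacle to such a statement was that the order of $\sigma$ is in general smaller than the dimension of any representation of $\G$. One covariantly constant vector then does not generate a matrix solution. This obstacle does not arise when the soliton is described by the local datum $\exp(E/t)$. The factorization (\ref{formal}) takes place in the central extension and does not depend on the module. For this reason it determines the central factor and applies at all levels at once.

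Theorem~1(i) locates the singularities of the dressing elements: they are exactly the zeros of the fundamental tau functions. For polar data this is the single equation $D_\emptyset=0$. By Theorem~2, each factor in Proposition~3 is itself a Darboux--B\"acklund transformation between solutions. The result does not depend on the order in which the points are added, which is Bianchi's permutability.

Some questions are not treated here. For $A_n^{(1)}$ the monosoliton factors have a closed exponential form \cite{BP1}. For other algebras we obtain them from the linear system of Proposition~1, and we do not claim such a form. We have imposed no reality conditions, so the solutions are solitons in the algebraic sense, as in \cite{BP}. We have also kept to the principal gradation. For the non-abelian Toda models $e^\Psi$ would have to be replaced by an element of a Levi subgroup.

\end{document}
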